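\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EG}{\mathbb{E}^{\mathrm{G}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gc}{\gamma_{\mathrm{crit}}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Threshold for Perfectly Friendly Bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

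\begin{abstract}
We give a short and unconditional proof of the following theorem of Minzer, Sah, and Sawhney. Among all bisections of $\G(n,1/2)$, the largest margin by which every vertex can favor its own side is, with high probability, $(c+o(1))\sqrt n$ for an explicit constant $c\approx.1757$. The main new tool is a multiplicative Lindeberg inequality, which compares exponentially small expectations with their Gaussian counterparts up to constant factors. The proof needs no degree enumeration, switchings, graph isoperimetry, or computer assistance.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about splitting the vertices of $\G(n,1/2)$ into two halves so that every vertex, without exception, prefers its own half by as wide a margin as possible.

\begin{definition}
An \emph{equipartition} of a graph $G$ is a partition of $V(G)$ into two parts whose sizes differ by at most one. It is \emph{$H$-friendly} if each vertex has at least $H$ more neighbors in its own part than in the other. Let $M(G)$ be the largest $H$ for which an $H$-friendly equipartition exists.
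\end{definition}

The relevant constant is expressed through the standard normal distribution function $\Phi$.

\begin{definition}\label{def:const}
Let $\gc$ be the value of $\gamma$ for which
\[\log2+\sup_{\alpha\in\R}\Big(-\alpha^2+\log\Phi\big(-(\gamma+\alpha)\sqrt2\big)\Big)=0,\]
and put $h_*=\sqrt2\,\gc$.
\end{definition}
\begin{remark}
Substituting $y=-\alpha\sqrt2$ shows that $h_*$ is the zero of the strictly decreasing function
\begin{equation}\label{eq:entropy}
h\mapsto\log2+\sup_{y\in\R}\big(\log\Phi(y-h)-y^2/2\big).
\end{equation}
Numerically, $\gc/\sqrt2=h_*/2\approx.1757$.
\end{remark}

We prove the following.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, with high probability $G\sim\G(n,1/2)$ has a $(\gc/\sqrt2-\eps)\sqrt n$-friendly equipartition and has no $(\gc/\sqrt2+\eps)\sqrt n$-friendly equipartition.
\end{theorem}

This is the main theorem of Minzer, Sah, and Sawhney \cite{MSS24}. They state it under a numerical hypothesis, which they check by computer. We assume no such hypothesis and use no result from their paper.

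\subsection{Background on friendly bisections}
F\"uredi conjectured in 1988 that $\G(n,1/2)$ typically has a bisection in which all but $o(n)$ vertices are friendly, and this was proved by Ferber, Kwan, Narayanan, Sah, and Sawhney \cite{FKNSS22}. The constant $h_*$ was predicted in the physics literature \cite{TA88,BAKZ22} as the largest possible gap of a locally optimal state of a mean-field spin glass. Concurrently with \cite{MSS24}, Dandi, Gamarnik, and Zdeborov\'a \cite{DGZ23} located the same threshold for the problem with $o(n)$ exceptional vertices, also subject to numerical assumptions.

Forbidding exceptional vertices forces one to know the moments much more precisely than up to factors $e^{o(n)}$. The proof in \cite{MSS24} finds them up to constant factors, using asymptotic enumeration of graphs by degree sequence and switchings to discard irregular sequences. An isoperimetric theorem for graph properties then raises constant probability to high probability. That theorem and the moment estimates for the unweighted number of friendly bisections are of independent interest, and we do not recover them.

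\subsection{Discussion of techniques}
We keep the overall plan of \cite{MSS24}, a second moment argument followed by concentration, and replace each of its three components.

\subsubsection{Concentration}
We apply Talagrand's $L^1$--$L^2$ inequality once, to a softened version of $M(G)$. Altschuler \cite{Alt23} used the Gaussian form of this inequality in the same manner for feasibility problems defined by a matrix with independent entries. Section~\ref{sec:conc} is a discrete version of his argument.

\subsubsection{Moment computations}
We weight each bisection by a product, over the vertices, of a smooth cutoff which vanishes below the desired margin. We then replace the edges one at a time by Gaussians. Lindeberg's method is standard for spin glasses (see e.g.\ \cite{CH06}) and is used in \cite{DGZ23}, but its usual additive error would swamp our exponentially small expectations. The key observation (Lemma~\ref{lem:compare}) is that the error from one edge can be absorbed by adding $O(n^{-2})$ to the cutoffs at its two endpoints. In the end each of the $n$ cutoffs has grown by $O(1/n)$, which costs only a constant factor.

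In the Gaussian model the vertices decouple after conditioning on a few global variables. For one bisection this is well known \cite{RS00,ADLO19,MW26}. For two, we use a Gaussian analogue of the degree models of \cite{MW97,MS16}, together with log-concavity as in \cite{GL18,MSS24}.

\subsubsection{The overlap inequality}
It remains to show that nearly orthogonal pairs of bisections dominate the second moment. For small overlaps this follows from Pinsker's inequality. For large overlaps we show that the relevant exponent is convex, so that it need only be bounded at three points. All of the arithmetic is displayed and can be checked on a pocket calculator.

\subsection{Notation}
We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ when also $g\lesssim f$. Implicit constants may depend on the cutoff $w$ and the parameter $\delta$ of Section~\ref{sec:setup}, and $n$ is always large. The standard normal density is $\phi$. A partition of $[n]$ is encoded by $\sigma\in\{\pm1\}^n$, which is \emph{balanced} if $|\sum_i\sigma_i|\le1$. The \emph{overlap} of $\sigma$ and $\tau$ is $\frac1n\sum_i\sigma_i\tau_i$. For $|q|<1$ we put
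\[\beta_\pm=\frac{1\pm q}2,\qquad I(q)=\beta_+\log(1+q)+\beta_-\log(1-q).\]

\subsection{Organization of the paper}
Section~\ref{sec:conc} proves concentration of $M(G)$. Section~\ref{sec:setup} deduces Theorem~\ref{thm:main} from two moment estimates and the overlap inequality. The Lindeberg inequality is in Section~\ref{sec:compare}, the facts we need about log-concavity are in Section~\ref{sec:concave}, and the moments are estimated in Section~\ref{sec:moments}. Appendix~\ref{app} proves the overlap inequality.

\section{Concentration via Talagrand's Inequality}\label{sec:conc}

The goal of this section is the following bound.

\begin{proposition}\label{prop:conc}
If $G\sim\G(n,1/2)$ then $\Var M(G)\lesssim n/\log n$.
\end{proposition}

For a function $f$ on a discrete cube, let $D_ef(x)=f(x)-f(x^e)$, where $x^e$ is $x$ with coordinate $e$ flipped.

\begin{theorem}[{\cite[Theorem~1.5]{Tal94}}]\label{thm:tal}
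There is an absolute constant $C$ such that every $f\colon\{0,1\}^N\to\R$ satisfies, under the uniform measure,
\[\Var f\le C\sum_e\frac{\|D_ef\|_2^2}{1+\log(\|D_ef\|_2/\|D_ef\|_1)}.\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Let $\Delta_i(\sigma)=\sum_{j:\,ij\in E(G)}\sigma_i\sigma_j$, so that $M(G)=\max_\sigma\min_i\Delta_i(\sigma)$, the maximum being over balanced $\sigma$. Define
\[f(G)=\max_\sigma\Big(-\log\sum_i\exp(-\Delta_i(\sigma))\Big).\]
Since $|f-M|\le\log n$, it is enough to bound $\Var f$.

For each $G$ pick a maximizing $\sigma$, and let $\pi$ be the probability vector with $\pi_i$ proportional to $\exp(-\Delta_i(\sigma))$. Flipping the pair $e=ij$ changes only $\Delta_i(\sigma)$ and $\Delta_j(\sigma)$, each by one. It therefore multiplies the sum above by at most $1+2(\pi_i+\pi_j)$, and so $D_ef(G)\le2(\pi_i+\pi_j)\le2$. The law of $D_ef$ is symmetric about zero, so for $p\in\{1,2\}$,
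\[\sum_e\|D_ef\|_p^p=2\sum_e\E(D_ef)_+^p\le8\,\E\sum_{i<j}(\pi_i+\pi_j)\le8n.\]
As $f$ is invariant under relabeling the vertices, these norms do not depend on $e$. Hence $\|D_ef\|_1$ and $\|D_ef\|_2^2$ are both $O(1/n)$. If $\|D_ef\|_2\le n^{-3/4}$ then Theorem~\ref{thm:tal} gives $\Var f\lesssim\sqrt n$. Otherwise $\|D_ef\|_2/\|D_ef\|_1\gtrsim n^{1/4}$, and it gives $\Var f\lesssim n/\log n$.
\end{proof}

\section{Setup for the Smoothed Moments}\label{sec:setup}

\begin{definition}
Let $J$ be a symmetric $n\times n$ matrix with independent entries on and above the diagonal, where $J_{ii}\sim\N(0,2)$. In the \emph{sign model} the off-diagonal entries are uniform on $\{\pm1\}$, and in the \emph{Gaussian model} they are $\N(0,1)$. Expectations in the two models are written $\E$ and $\EG$, respectively. Put
\[x_i(\sigma)=\frac1{\sqrt n}\sum_{j=1}^nJ_{ij}\sigma_i\sigma_j.\]
\end{definition}

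The diagonal is there only to simplify covariances. In the sign model, the pairs $i\ne j$ with $J_{ij}=1$ form $G\sim\G(n,1/2)$, and $|2\Delta_i(\sigma)-\sqrt n\,x_i(\sigma)|\le2+|J_{ii}|$ for balanced $\sigma$. Thus with high probability
\begin{equation}\label{eq:dictionary}
\Big|\frac{2M(G)}{\sqrt n}-\max_{\sigma\text{ balanced}}\min_ix_i(\sigma)\Big|\le n^{-1/4}.
\end{equation}

\begin{definition}
For $h\in\R$ and $\eta\ge0$, let $w=w_{h,\eta}$ be the function equal to $\exp(-\eta/(x-h))$ for $x>h$ and to $0$ for $x\le h$. Define
\[W_\sigma=\prod_{i=1}^nw(x_i(\sigma)).\]
For $|q|<1$, let $X,Y$ be jointly Gaussian standard normal variables with correlation $q$, and set
\begin{gather*}
P_w(q,y)=\E[w(y+X)w(y+Y)],\qquad\psi_w(q)=\sup_{y\in\R}\Big(\frac{1+q}2\log P_w(q,y)-\frac{y^2}2\Big),\\
R_w(q)=\psi_w(q)+\psi_w(-q)-2\psi_w(0).
\end{gather*}
\end{definition}

The cutoff $w$ is nondecreasing and log-concave, with values in $[0,1]$. When $\eta>0$, the function $w^{1/4}=w_{h,\eta/4}$ is smooth and each of its derivatives is bounded. When $\eta=0$, the cutoff is the indicator of $(h,\infty)$ and $\log2+\psi_w(0)$ is the function \eqref{eq:entropy}. In general
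\begin{equation}\label{eq:psi0}
e^{\psi_w(0)}=\sup_y\,e^{-y^2/2}\,\E w(y+X),
\end{equation}
and the function of $y$ on the right varies continuously with $(h,\eta)$ in the uniform norm. So $\psi_w(0)$ is continuous in $(h,\eta)$, including at $\eta=0$.

The theorem rests on the next three statements.

\begin{lemma}\label{lem:first}
Fix $w=w_{h,\eta}$ with $\eta>0$. For every $\sigma$ we have $\E W_\sigma\asymp e^{n\psi_w(0)}$.
\end{lemma}

\begin{lemma}\label{lem:second}
Fix $w=w_{h,\eta}$ with $\eta>0$, and fix $\delta>0$. If $\sigma,\tau$ have overlap $q$ with $|q|\le1-\delta$, then $\E W_\sigma W_\tau\lesssim e^{n(\psi_w(q)+\psi_w(-q))}$.
\end{lemma}

\begin{proposition}\label{prop:overlap}
If $(h,\eta)$ is close enough to $(h_*,0)$, then $R_w(q)\le I(q)-q^2/2000$ for all $|q|<1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Lemmas~\ref{lem:first} and~\ref{lem:second} and Proposition~\ref{prop:overlap}]
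We begin with nonexistence. Take $h=h_*+\eps$. Since \eqref{eq:entropy} is negative at $h$, we can choose $\eta>0$ with $\log2+\psi_w(0)+2\eta/\eps<0$. If $M(G)\ge(h_*/2+\eps)\sqrt n$ and \eqref{eq:dictionary} holds, then some $\sigma$ has $x_i(\sigma)\ge h+\eps/2$ for all $i$, and hence $W_\sigma\ge e^{-2\eta n/\eps}$. By Markov's inequality and Lemma~\ref{lem:first}, such a $\sigma$ exists with probability $O(2^ne^{n\psi_w(0)+2\eta n/\eps})=o(1)$.

For existence we may assume that $n$ is even, because deleting a vertex from a graph of even order lowers $M$ by at most one. Choose $h\in(h_*-\eps/2,h_*)$ close to $h_*$, and then $\eta>0$ small, so that Proposition~\ref{prop:overlap} applies and $s:=\log2+\psi_w(0)>0$. Let $Z$ be the sum of $W_\sigma$ over balanced $\sigma$. Lemma~\ref{lem:first} gives $\E Z\asymp n^{-1/2}e^{sn}$.

Choose $\delta>0$ so that, for each $\sigma$, at most $e^{sn/2}$ vectors $\tau$ have overlap with $\sigma$ outside $[-1+\delta,1-\delta]$. As $W_\tau\le1$, these pairs contribute at most $e^{sn/2}\E Z=o((\E Z)^2)$ to $\E Z^2$. For $|q|\le1-\delta$, Stirling's formula shows that the proportion of balanced pairs with overlap $q$ is at most
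\[\binom{n/2}{\beta_+n/2}^2\Big/\binom n{n/2}\lesssim n^{-1/2}e^{-nI(q)},\]
where only $q\in\frac4n\mathbb Z-1$ can occur. Therefore
\[\frac{\E Z^2}{(\E Z)^2}\lesssim1+n^{-1/2}\sum_qe^{n(R_w(q)-I(q))}\le1+n^{-1/2}\sum_qe^{-nq^2/2000}\lesssim1.\]
By Cauchy--Schwarz, $\PP[Z>0]\gtrsim1$. If $Z>0$ then some balanced $\sigma$ has $x_i(\sigma)>h$ for every $i$. So by \eqref{eq:dictionary}, $M(G)\ge(h_*/2-\eps/2)\sqrt n$ with probability bounded away from zero. By Proposition~\ref{prop:conc}, with high probability $M(G)$ is within $o(\sqrt n)$ of its mean. It follows that $M(G)\ge(h_*/2-\eps)\sqrt n$ with high probability.
\end{proof}

\section{Comparison with the Gaussian Model}\label{sec:compare}

\begin{lemma}\label{lem:compare}
Fix $w=w_{h,\eta}$ with $\eta>0$. Let either $V_i=w(x_i(\sigma))$ for all $i$, or $V_i=w(x_i(\sigma))w(x_i(\tau))$ for all $i$. There is a constant $C$, depending only on $w$, such that
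\[\E\prod_{i=1}^nV_i\le\EG\prod_{i=1}^n(V_i+C/n)\qquad\text{and}\qquad\EG\prod_{i=1}^nV_i\le\E\prod_{i=1}^n(V_i+C/n).\]
\end{lemma}
\begin{proof}
Let $\kappa=C/n^2$ and start with $z_1=\dots=z_n=0$. We go from one model to the other by replacing the entries $J_{ij}=J_{ji}$, $i<j$, one at a time. When $J_{ij}$ is replaced, we add $\kappa$ to both $z_i$ and $z_j$. At the end every $z_i$ is at most $C/n$, so it suffices to show that no step decreases the expectation of $\prod_k(V_k+z_k)$.

Condition on all entries except $J_{ij}$. The factors with $k\ne i,j$ are then nonnegative constants. Write $f(r)$ and $g(r)$ for the values of $V_i$ and $V_j$ when $J_{ij}=r$, and put
\[F=(f+z_i)(g+z_j),\qquad B=f+g+z_i+z_j.\]
Adding $\kappa$ to $z_i$ and $z_j$ turns $F$ into $F+\kappa B+\kappa^2$. So if $\xi$ and $\xi'$ are the old and new entries, we need
\begin{equation}\label{eq:step}
\E F(\xi)-\E F(\xi')\le\kappa\,\E B(\xi')+\kappa^2.
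\end{equation}

The function $f^{1/4}$ takes values in $[0,1]$, and its $k$th derivative is $O(n^{-k/2})$ for $k\le4$. Differentiating a fourth power $k$ times leaves at least $4-k$ factors untouched, so
\[|f^{(k)}|\lesssim n^{-k/2}f^{1-k/4}\qquad(0\le k\le4),\]
and likewise for $g$. By the Leibniz rule,
\[|F^{(4)}|\lesssim n^{-2}\Big(\sum_{k=0}^4f^{1-k/4}g^{k/4}+z_i+z_j\Big)\lesssim n^{-2}B.\]
Moreover $f^{1/4}$ and $g^{1/4}$ are $O(n^{-1/2})$-Lipschitz, which gives
\[B(r)\lesssim B(r')+n^{-2}|r-r'|^4\qquad(r,r'\in\R).\]
Hence $F(r)$ differs from its cubic Taylor polynomial at $0$ by $O(n^{-2}r^4(B(0)+n^{-2}r^4))$. The variables $\xi$ and $\xi'$ have the same first three moments and bounded eighth moments, so
\[\E F(\xi)-\E F(\xi')\lesssim n^{-2}\big(B(0)+n^{-2}\big)\lesssim n^{-2}\big(\E B(\xi')+n^{-2}\big).\]
The implicit constants depend only on $w$, and \eqref{eq:step} follows once $C$ is large.
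\end{proof}

\section{Consequences of Log-Concavity}\label{sec:concave}

By Pr\'ekopa's theorem \cite{Pre73}, every marginal of a log-concave function is log-concave. The symmetric function $(y,y')\mapsto\E[w(y+X)w(y'+Y)]$ is therefore log-concave. It follows that $P_w(q,\cdot)$ is log-concave and that
\begin{equation}\label{eq:sym}
\E[w(y+m+X)w(y-m+Y)]\le P_w(q,y)\qquad(m\in\R).
\end{equation}
We will apply the next lemma to $L=\frac{1+q}2\log P_w(q,\cdot)$, for which $\psi=\psi_w(q)$. The tangent bound \eqref{eq:tangent} is also used in the numerical work of \cite{MSS24}.

\begin{lemma}\label{lem:laplace}
Let $L\colon\R\to\R$ be smooth and concave, and let $\psi=\max_y(L(y)-y^2/2)$. For every $b\in\R$,
\begin{equation}\label{eq:tangent}
\psi\le L(b)-b^2/2+(L'(b)-b)^2/2.
\end{equation}
If $\xi\sim\N(0,1/n)$ then $\E e^{nL(\xi)}\le e^{n\psi}$. If also $L''\ge-1$, then $\E e^{nL(\xi)}\ge e^{n\psi}/\sqrt2$.
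\end{lemma}
\begin{proof}
The function $g(y)=L(y)-y^2/2$ satisfies $g(y)\le g(b)+g'(b)(y-b)-(y-b)^2/2$, and maximizing over $y$ gives \eqref{eq:tangent}. If $b$ is the maximizer of $g$, then $g(y)\le\psi-(y-b)^2/2$, and $L''\ge-1$ implies $g(y)\ge\psi-(y-b)^2$. Insert these bounds in $\E e^{nL(\xi)}=\sqrt{n/2\pi}\int e^{ng(y)}dy$.
\end{proof}

\section{Moment Estimates}\label{sec:moments}

In either model the matrix $(J_{ij}\sigma_i\sigma_j)$ has the same law as $J$, so throughout we take $\sigma=(1,\dots,1)$. Let $z=C/n\le1$, with $C$ as in Lemma~\ref{lem:compare}. We drop the subscript $w$.

\subsection{The first moment}
Harris's inequality \cite{Har60} states that $\E[fg]\ge\E f\,\E g$ for bounded, coordinatewise nondecreasing functions $f,g$ of independent real random variables.

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Each $V_i=w(x_i(\sigma))$ is a nondecreasing function of the entries of $J$. By the central limit theorem, its mean in either model is at least some constant $c>0$. Harris's inequality gives
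\[\E\prod_i(V_i+z)=\sum_{S\subseteq[n]}z^{|S|}\,\E\prod_{i\notin S}V_i\le\sum_{S\subseteq[n]}(z/c)^{|S|}\,\E W_\sigma\le e^{C/c}\,\E W_\sigma,\]
and the same holds for $\EG$. With Lemma~\ref{lem:compare} this shows $\E W_\sigma\asymp\EG W_\sigma$.

In the Gaussian model, $x_i(\sigma)$ and $x_j(\sigma)$ have covariance $\mathbf 1_{i=j}+1/n$. These variables are therefore distributed as independent standard normals plus a common independent shift $\xi\sim\N(0,1/n)$. Thus $\EG W_\sigma=\E e^{nL(\xi)}$, where $L(y)=\log\E w(y+X)=\frac12\log P(0,y)$. The function $L(y)+y^2/2=\log\int w(x)e^{xy}\phi(x)\,dx$ is convex, so $L''\ge-1$. Now apply Lemma~\ref{lem:laplace}.
\end{proof}

\subsection{The second moment}
We use a standard bound on the density of a sum.

\begin{theorem}[{\cite[Theorem~1]{BC14}}]\label{thm:density}
If $k$ of the terms in a sum of independent real random variables have densities bounded by $B$, then the sum has a density bounded by $B\sqrt{e/k}$.
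\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $S_\pm=\{i:\tau_i=\pm1\}$, which has size $n_\pm=\beta_\pm n\ge\delta n/2$. For $i\in S_\pm$ write
\[u_i=\frac1{\sqrt n}\sum_{j\in S_\pm}J_{ij},\qquad v_i=\frac1{\sqrt n}\sum_{j\in S_\mp}J_{ij},\]
so that $x_i(\sigma)=u_i+v_i$ and $x_i(\tau)=u_i-v_i$. By Lemma~\ref{lem:compare} it is enough to bound
\[Q=\EG\prod_i\big(w(u_i+v_i)w(u_i-v_i)+z\big).\]

\emph{Step 1: the law of $(u,v)$.} Take independent variables $\xi_+,\xi_-\sim\N(0,1/n)$, $\zeta\sim\N(0,1/(2n))$ and $g_i,g_i'\sim\N(0,1)$. For $i\in S_\pm$ set
\[u_i'=\xi_\pm+\sqrt{\beta_\pm}\,g_i,\qquad v_i'=\zeta\sqrt{\beta_\mp/\beta_\pm}+\sqrt{\beta_\mp}\,g_i',\]
and let $T=\sum_i\tau_iv_i'$. The terms involving $\zeta$ cancel in $T$, so $T\sim\N(0,2n\beta_+\beta_-)$ is independent of $(\xi_+,\xi_-,\zeta,g)$.

We claim that $(u,v)$ has the law of $(u',v')$ conditioned on $T=0$. In both cases the two vectors are independent centered Gaussians, and $u,u'$ have the same covariances. For $i\in S_\pm$ we have $\operatorname{Cov}(v_i',T)=\pm\beta_\mp$. So the conditional covariance of $v_i'$ and $v_j'$ is
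\[\beta_\mp\mathbf 1_{i=j}+\frac{\beta_\mp}{2n\beta_\pm}-\frac{\beta_\mp^2}{2n\beta_+\beta_-}=\beta_\mp\mathbf 1_{i=j}\quad\text{if }j\in S_\pm,\qquad\frac1{2n}+\frac1{2n}=\frac1n\quad\text{if }j\in S_\mp.\]
These are the covariances of $v$, which proves the claim.

\emph{Step 2: removing the conditioning.} Fix $\xi_+,\xi_-,\zeta$, so that the pairs $(u_i',v_i')$ are independent. Let
\[f_i(r)=\E[w(u_i'+r)w(u_i'-r)]+z\in(0,2],\]
and let $m_\pm$ be the common value of $\E f_i(v_i')$ for $i\in S_\pm$. The variables $\sqrt{\beta_\pm}\,g_i+\sqrt{\beta_\mp}\,g_i'$ and $\sqrt{\beta_\pm}\,g_i-\sqrt{\beta_\mp}\,g_i'$ are standard normal with correlation $\pm q$. So \eqref{eq:sym} gives
\[m_\pm\le P(\pm q,\xi_\pm)+z.\]
Let $p$ be the density of $T$, and let $\tilde p$ be its density after the law of each $v_i'$ is reweighted by $f_i/\E f_i(v_i')$. Then
\[p(r)\,\E\Big[\prod_if_i(v_i')\Bigm|T=r\Big]=m_+^{n_+}m_-^{n_-}\,\tilde p(r),\]
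and the left side is continuous in $r$. The reweighted variables are independent, and those indexed by $S_+$ have densities $O(1/m_+)$. Theorem~\ref{thm:density} gives $\tilde p\lesssim1/(m_+\sqrt n)$, while $p(0)\gtrsim1/\sqrt n$. Hence the conditional expectation at $r=0$ is $O(m_+^{n_+-1}m_-^{n_-})$. Averaging over $\xi_+,\xi_-,\zeta$, we obtain
\[Q\lesssim\E\big(P(q,\xi_+)+z\big)^{n_+-1}\cdot\E\big(P(-q,\xi_-)+z\big)^{n_-}.\]

\emph{Step 3: integration.} Let $\rho_\pm=e^{\psi(\pm q)/\beta_\pm}$. Then $\rho_\pm\ge P(\pm q,0)\gtrsim1$, and Lemma~\ref{lem:laplace} says that the $L^{n_\pm}$ norm of $P(\pm q,\xi_\pm)$ is at most $\rho_\pm$. By Minkowski's inequality and the monotonicity of $L^p$ norms,
\[Q\lesssim(\rho_++z)^{n_+-1}(\rho_-+z)^{n_-}\lesssim\rho_+^{n_+}\rho_-^{n_-}=e^{n(\psi(q)+\psi(-q))}.\qedhere\]
\end{proof}

\appendix
\section{The Overlap Inequality}\label{app}

We now prove Proposition~\ref{prop:overlap}. Given $w$, let $a_w$ be the unique maximizer in the definition of $\psi_w(0)$, and set
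\[K_w(q)=\frac{P_w(q,a_w)}{P_w(0,a_w)},\qquad d_w(q)=\frac{1+q}2\,\partial_y\log P_w(q,y)\Big|_{y=a_w}.\]
Applying \eqref{eq:tangent} with $b=a_w$ to both $\psi_w(q)$ and $\psi_w(-q)$ gives
\[R_w(q)\le\overline R_w(q):=\sum_\pm\Big(\beta_\pm\log K_w(\pm q)+\tfrac12\big(d_w(\pm q)-a_w\big)^2\Big).\]
The function $\overline R_w$ is smooth and even, and $\overline R_w(0)=0$ because $d_w(0)=a_w$. In this appendix, symbols without the subscript $w$ refer to the critical cutoff $w_{h_*,0}$. In particular $\psi(0)=-\log2$.

\begin{claim}\label{clm:small}
For $0\le q\le1/2$ we have $\overline R(q)\le I(q)-.014q^2$.
\end{claim}

\begin{claim}\label{clm:large}
For $1/2\le q<1$ we have $R(q)\le I(q)-.001$.
\end{claim}

\begin{proof}[Proof of Proposition~\ref{prop:overlap} given the claims]
Let $(h,\eta)\to(h_*,0)$. Then $a_w\to a$, since the function maximized in \eqref{eq:psi0} converges uniformly to one with a unique maximizer. For $|q|\le1/2$, derivatives of $P_w$ in $q$ and $y$ can be placed on the Gaussian density. By dominated convergence, $\overline R_w''\to\overline R''$ uniformly on $[-1/2,1/2]$. Both functions vanish to second order at $0$, so $\overline R_w(q)\le\overline R(q)+o(1)q^2$ on this interval, and Claim~\ref{clm:small} applies.

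For the remaining $q$, let $\theta=|h-h_*|$. We have $w\le w_{h,0}$, $\log P\le0$, and $(y\pm\theta)^2\ge(1-\theta)y^2-\theta$. Shifting $y$ by $h-h_*$ in the definition of $\psi_w$ therefore gives $\psi_w\le(1-\theta)\psi+\theta/2$. Since also $\psi_w(0)\to-\log2$, Claim~\ref{clm:large} yields $R_w(q)\le I(q)-.001+o(1)$ uniformly for $1/2\le|q|<1$.
\end{proof}

\subsection{Preliminary formulas}
Let $t=a-h_*$. The definitions of $a$ and $h_*$ say that $a=\phi(t)/\Phi(t)$ and $\log(2\Phi(t))=a^2/2$. The function $\log(2\Phi)-\frac12(\phi/\Phi)^2$ is increasing. To five places, $(\Phi,\phi)$ is $(.60949,.38382)$ at $.278$ and $(.60988,.38371)$ at $.279$, so this function changes sign between the two points. Consequently
\begin{equation}\label{eq:numbers}
.278<t<.279,\qquad.629<a<.63,\qquad\Phi(t)<.61,\qquad h_*>.35.
\end{equation}
We also record that $.3956<a^2<.3969$, $at>.1748$, and $t^2<.078$.

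Write $\Phi_q(s)=\PP[X\le s,\,Y\le s]$, so that $P(q,y)=\Phi_q(y-h_*)$, and let $\lambda(q)=\sqrt{(1-q)/(1+q)}$. We have the standard identities
\begin{equation}\label{eq:plackett}
\partial_q\Phi_q(s)=\frac{e^{-s^2/(1+q)}}{2\pi\sqrt{1-q^2}},\qquad\partial_s\Phi_q(s)=2\phi(s)\Phi(\lambda(q)s),
\end{equation}
the first of which is due to Plackett \cite{Pla54}. They give $K(0)=1$ and
\begin{equation}\label{eq:KD}
K'(q)=\frac{a^2e^{t^2q/(1+q)}}{\sqrt{1-q^2}},\qquad D(q):=\frac{d(q)}a=\frac{(1+q)\Phi(\lambda(q)t)}{K(q)\Phi(t)}.
\end{equation}

Gaussian integration by parts gives $\E[X\mathbf 1_{X,Y>-t}]=(1+q)\phi(t)\Phi(\lambda(q)t)$. That is, $d(q)=\E[X\mid X,Y>-t]$, whereas $a=\E[X\mid X>-t]$. The extra conditioning on $Y$ reweights $X$ by an increasing function if $q>0$ and by a decreasing function if $q<0$. Hence
\begin{equation}\label{eq:sign}
D(-q)\le1\le D(q)\qquad(0\le q<1).
\end{equation}
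Finally, let $0\le q<1$. Then \eqref{eq:KD} gives $K(q)\ge1+a^2\arcsin q$, and concavity of $\Phi$ on $[0,\infty)$ gives $\Phi(\lambda t)/\Phi(t)\le1-at(1-\lambda)$ for $\lambda\ge0$. Thus
\begin{equation}\label{eq:Dupper}
D(q)\le\frac{(1+q)\big(1-at(1-\lambda(q))\big)}{1+a^2\arcsin q}.
\end{equation}

\subsection{Small overlaps}
\begin{proof}[Proof of Claim~\ref{clm:small}]
Write $K(\pm q)=1+A\pm B$. For $0\le x\le1/2$ put $\theta=t^2x/(1-x^2)\le x$, so that
\[K'(\pm x)=\frac{a^2e^{-\theta x\pm\theta}}{\sqrt{1-x^2}}.\]
Since $\cosh\theta\le e^{\theta^2/2}\le e^{\theta x}$ and $\sinh\theta\le\theta\cosh\theta$, integration gives
\[0\le B\le a^2\arcsin q\le.416q,\qquad0\le A\le a^2t^2\int_0^q\frac{x\,dx}{(1-x^2)^{3/2}}\le.024q^2.\]
Let $r=B/(1+A)\in[0,.416q]$. By Pinsker's inequality for two-point distributions,
\begin{equation}\label{eq:pinsker}
I(q)-\sum_\pm\beta_\pm\log K(\pm q)=\sum_\pm\beta_\pm\log\frac{1\pm q}{1\pm r}-\log(1+A)\ge\frac{(q-r)^2}2-A\ge.1465q^2.
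\end{equation}

Next we bound the terms involving $D$. As $(1+q)(1-\lambda(q))=1+q-\sqrt{1-q^2}\ge q$, inequality \eqref{eq:Dupper} gives
\[D(q)-1\le(1-at-a^2)q\le.43q.\]
By \eqref{eq:KD}, $K(-q)\le1-a^2e^{-t^2}q\le1-.36q$. Also $\lambda(-q)\ge1+q$, so
\[\frac{\Phi(\lambda(-q)t)}{\Phi(t)}\ge1+\frac{qt\,\phi(3t/2)}{\Phi(t)}=1+at\,e^{-5t^2/8}q\ge1+.16q.\]
Therefore
\[1-D(-q)\le1-\frac{(1-q)(1+.16q)}{1-.36q}=\frac{.48+.16q}{1-.36q}\,q\le.69q.\]
Together with \eqref{eq:sign}, these bounds give
\[\frac{a^2}2\sum_\pm(D(\pm q)-1)^2\le.2\,(.43^2+.69^2)q^2=.1322q^2.\]
Subtracting this from \eqref{eq:pinsker} proves the claim.
\end{proof}

\subsection{Large overlaps}
\begin{lemma}\label{lem:convex}
The function $\psi$, and hence also $R$, is convex on $(-1,1)$.
\end{lemma}
\begin{proof}
Fix $s$, and let $\beta=(1+q)/2$ and $x=1/\beta$. Integrate the first identity in \eqref{eq:plackett} over $q'\in(-1,q)$ and substitute $2/(1+q')=x+r$. This gives
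\[\Phi_q(s)=\Phi_{-1}(s)+\int_0^\infty\frac{e^{-s^2(x+r)/2}}{2\pi(x+r)\sqrt{x+r-1}}\,dr.\]
The integrand is log-convex in $x$ and $\Phi_{-1}(s)\ge0$ is constant. By H\"older's inequality, $g(x)=\log\Phi_q(s)$ is convex in $x$. Then $\beta g(1/\beta)$, whose second derivative is $\beta^{-3}g''(1/\beta)$, is convex in $\beta$. So $\psi$ is a supremum of convex functions of $q$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:large}]
We first bound $R$ at three points.

\emph{At $q=1/2$.} Claim~\ref{clm:small} gives $R(1/2)\le.1309-.0035<.128$.

\emph{At $q=.8$.} Here $\lambda(q)=1/3$ and $.9272<\arcsin q<.9273$. By \eqref{eq:KD}, \eqref{eq:sign} and \eqref{eq:Dupper},
\[K(.8)\le1+a^2e^{4t^2/9}\arcsin.8\le1.382,\qquad1\le D(.8)\le\frac{1.8(1-2at/3)}{1+a^2\arcsin.8}\le1.17.\]
Using \eqref{eq:tangent} with $b=a$, and $\log\Phi(t)-a^2/2=-\log2$, we get
\[\psi(.8)+\log2\le.9\log1.382+.8\log.61+.2\,(.17)^2<-.098.\]
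For $\psi(-.8)$ we use \eqref{eq:tangent} with $b=h_*$ instead. By \eqref{eq:plackett}, $P(-.8,h_*)=p$, where
\[p=\Phi_{-.8}(0)=\frac14-\frac{\arcsin.8}{2\pi}=.10241\ldots,\]
and the slope $L'(b)$ is $\ell=.1\,\phi(0)/p=.3895\ldots$. With \eqref{eq:numbers} this gives
\[\psi(-.8)\le.1\log p+\ell^2/2-h_*\ell<-.288.\]
Altogether $R(.8)<\log2-.098-.288<.308$.

\emph{As $q\to1$.} Since $P(q,y)\le\Phi(y-h_*)$, we have $\psi(q)\le\frac{1+q}2\psi(0)$, which tends to $-\log2$. For $s\le0$ we have $\Phi_{-q}(s)\le\PP[X+Y\le2s]\le e^{-s^2/(1-q)}$, where $X,Y$ have correlation $-q$. Hence
\[\psi(-q)\le\sup_y\Big(-\frac{(h_*-y)_+^2}2-\frac{y^2}2\Big)=-\frac{h_*^2}4<-.03.\]
Thus $\limsup_{q\to1}R(q)\le\log2-.03<.664$.

By Lemma~\ref{lem:convex}, $R$ lies below the chords through these three bounds:
\[R(q)\le.6q-.172\quad\text{on }[.5,.8],\qquad R(q)\le1.78q-1.116\quad\text{on }[.8,1).\]
On the other hand, $I$ is the Legendre transform of $\log\cosh$, so $I(q)\ge kq-\log\cosh k$ for every $k$. The claim follows from $\log\cosh.6<.171$ and $\log\cosh1.78<1.115$.
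\end{proof}

\begin{thebibliography}{99}

\bibitem{ADLO19} L. Addario-Berry, L. Devroye, G. Lugosi, and R. I. Oliveira, \emph{Local optima of the Sherrington--Kirkpatrick Hamiltonian}, J. Math. Phys. \textbf{60} (2019), 043301.

\bibitem{Alt23} D. J. Altschuler, \emph{Zero-one laws for random feasibility problems}, arXiv:2309.13133.

\bibitem{BAKZ22} F. Behrens, G. Arpino, Y. Kivva, and L. Zdeborov\'a, \emph{(Dis)assortative partitions on random regular graphs}, J. Phys. A \textbf{55} (2022), 395004.

\bibitem{BC14} S. G. Bobkov and G. P. Chistyakov, \emph{Bounds on the maximum of the density for sums of independent random variables}, J. Math. Sci. \textbf{199} (2014), 100--106.

\bibitem{CH06} P. Carmona and Y. Hu, \emph{Universality in Sherrington--Kirkpatrick's spin glass model}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{42} (2006), 215--222.

\bibitem{DGZ23} Y. Dandi, D. Gamarnik, and L. Zdeborov\'a, \emph{Maximally-stable local optima in random graphs and spin glasses: phase transitions and universality}, arXiv:2305.03591.

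\bibitem{FKNSS22} A. Ferber, M. Kwan, B. Narayanan, A. Sah, and M. Sawhney, \emph{Friendly bisections of random graphs}, Commun. Amer. Math. Soc. \textbf{2} (2022), 380--416.

\bibitem{GL18} D. Gamarnik and Q. Li, \emph{On the max-cut of sparse random graphs}, Random Structures Algorithms \textbf{52} (2018), 219--262.

\bibitem{Har60} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{MS16} B. D. McKay and F. Skerman, \emph{Degree sequences of random digraphs and bipartite graphs}, J. Comb. \textbf{7} (2016), 21--49.

\bibitem{MW97} B. D. McKay and N. C. Wormald, \emph{The degree sequence of a random graph. I. The models}, Random Structures Algorithms \textbf{11} (1997), 97--117.

\bibitem{MW26} B. McKenna and Q. Wu, \emph{A simple approach to the complexity of mean field Ising spin glasses}, arXiv:2611.08374.

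\bibitem{MSS24} D. Minzer, A. Sah, and M. Sawhney, \emph{On perfectly friendly bisections of random graphs}, Ann. Probab. \textbf{52} (2024), 2281--2341; arXiv:2305.03543.

\bibitem{Pla54} R. L. Plackett, \emph{A reduction formula for normal multivariate integrals}, Biometrika \textbf{41} (1954), 351--360.

\bibitem{Pre73} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{RS00} O. Riordan and A. Selby, \emph{The maximum degree of a random graph}, Combin. Probab. Comput. \textbf{9} (2000), 549--572.

\bibitem{Tal94} M. Talagrand, \emph{On Russo's approximate zero-one law}, Ann. Probab. \textbf{22} (1994), 1576--1587.

\bibitem{TA88} A. Treves and D. J. Amit, \emph{Metastable states in asymmetrically diluted Hopfield networks}, J. Phys. A \textbf{21} (1988), 3155--3169.

\end{thebibliography}

\end{document}
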